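# Log symplectic orbifold compactifications of Poisson slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crooks and Röser asked whether Poisson slices admit systematic partial compactifications, and whether these are log symplectic. For adjoint groups they gave a partial answer, conditional on the existence of certain geometric quotients. We construct such compactifications for every connected reductive group, every $\mathfrak{sl}_2$-triple, and every Hamiltonian variety that is proper over a variety with a good quotient. This includes all affine Hamiltonian varieties, smooth or singular. The compactification is a Deligne–Mumford stack with an explicit Poisson normal form at every point, and it is a log symplectic orbifold when the variety is symplectic. In that case the construction produces every possible boundary divisor. We also show that the orbifold points cannot in general be avoided.

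## 1. Introduction

We work over $\mathbb C$. Varieties are reduced and separated, and may be singular or reducible. A morphism is *projective* if it is proper and has a relatively ample line bundle. An *orbifold* is a smooth separated Deligne–Mumford stack with generically trivial stabilizers. A Poisson orbifold is *log symplectic* if the Pfaffian of its bivector cuts out a reduced normal crossing divisor.

Let $G$ be a connected reductive group. Identify $\mathfrak g$ with $\mathfrak g^*$ by a nondegenerate invariant symmetric form, and let $\chi:\mathfrak g\to\mathfrak c=\mathfrak g/\!/G$ be the adjoint quotient. A *Hamiltonian $G$-variety* is a Poisson $G$-variety $X$ with an equivariant morphism $\nu:X\to\mathfrak g$ such that each $b\in\mathfrak g$ acts on $\mathcal O_X$ by $\{\nu^b,\cdot\}$, where $\nu^b=\langle\nu,b\rangle$.

An $\mathfrak{sl}_2$-triple $\tau=(\xi,h,\eta)$ determines the Slodowy slice $S_\tau=\xi+\mathfrak g_\eta$ and the *Poisson slice*
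$$X_\tau=\nu^{-1}(S_\tau).$$
We allow $\tau=0$, for which $X_\tau=X$. The triple is *principal* if $\xi$ is regular. In that case $\chi:S_\tau\to\mathfrak c$ is an isomorphism [Ko].

### Previous results

For $G$ adjoint, Bălibanu [B1] used the wonderful compactification $\overline G$ to construct a log symplectic fibrewise compactification of one Poisson slice, the universal centralizer. She treated a multiplicative analogue in [B2].

The best general results that I know are those of Crooks and Röser [CR]. For $G$ adjoint and $X$ smooth, they consider the Hamiltonian reduction $\overline X{}^{\,\mathrm{CR}}_\tau$ of the product of $X$ with a Poisson slice in $T^*\overline G(\log D)$, where $D=\overline G\setminus G$. They prove the following.

* If this reduction exists as a geometric quotient and $X$ is symplectic, then the open part coming from free orbits is log symplectic [CR, Theorem 1.8].
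* If both this reduction and $X/G$ exist as geometric quotients and $\tau$ is principal, then $\overline X{}^{\,\mathrm{CR}}_\tau\to X/G$ has projective fibres [CR, Theorem 1.9].
* These quotients exist when $X$ is a principal $G$-bundle [CR, Lemma 1.7].

These hypotheses are restrictive. For example, $X/G$ never exists for a nontrivial linear representation $X$, because the orbit of a suitable highest weight vector is not closed.

### New results

We use the following hypothesis on a $G$-invariant morphism $q:X\to Y$.

> **(Q)** The map $q$ factors as $X\xrightarrow{\varphi}Z\to Y$, where $\varphi$ is a proper morphism of $G$-varieties and $Z\to Y$ is a good quotient.

No Poisson structure on $Z$ is needed. We speak of the *projective case* if $\varphi$ has a $G$-linearized relatively ample line bundle, for instance if $X=Z$. Hypothesis (Q) holds for every affine $X$, with $Y=X/\!/G$. It also holds for equivariant resolutions of affine varieties, and whenever $X/G$ exists in the sense of [CR].

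Let $W_d$ be the ring of power series in $2d$ variables with the standard symplectic bracket, and put
$$B=\mathbb C[[z,p]],\qquad \{p,z\}=z.$$
Weinstein's splitting theorem [W] holds for singular varieties ([KS, Theorem A.1]; see also [Ka]). It gives, for each $x\in X$, a Poisson isomorphism
$$\widehat{\mathcal O}_{X,x}\cong A_x\,\widehat\otimes\,W_{d(x)},$$
where the bracket of $A_x$ vanishes at the closed point. If $X$ is smooth and symplectic, then $A_x=\mathbb C$.

**Theorem A.** *Let $X$ be a Hamiltonian $G$-variety, let $q:X\to Y$ satisfy (Q), and let $\tau$ be any $\mathfrak{sl}_2$-triple. There is a reduced separated Poisson Deligne–Mumford stack $\overline{\mathcal X}_\tau$ that contains $X_\tau$ as a dense open Poisson substack and has the following properties.*

1. *The map $(q,\nu)$ extends to a proper morphism $\overline{\mathcal X}_\tau\to Y\times S_\tau$. If $\tau$ is principal, then $\overline{\mathcal X}_\tau\to Y$ is proper. In the projective case, the coarse space $\overline X_\tau$ is a variety and the induced morphisms are projective.*

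2. *The complement of $X_\tau$ is a union of effective Cartier divisors $\mathcal D_1,\dots,\mathcal D_m$. At a point lying on exactly $k$ of them, the completed local ring of an étale chart is Poisson isomorphic to*
$$A_x\,\widehat\otimes\,B^{\widehat\otimes k}\,\widehat\otimes\,W_d$$
*for some $x\in X$ and $d\ge0$. The $k$ divisors are given by $z_1=0,\dots,z_k=0$.*

3. *The stabilizer of such a point is a finite subgroup of $\mathbb G_m^k$. It is trivial if $G$ acts freely on $X$.*

4. *If $X$ is smooth, then $\overline{\mathcal X}_\tau$ is an orbifold with simple normal crossing boundary. If $X$ is smooth and log symplectic, then $\overline{\mathcal X}_\tau$ is log symplectic. If $X$ is smooth and symplectic, the degeneracy divisor is exactly $\sum\mathcal D_i$.*

This answers both questions in [CR, §1.1] for all $X$ satisfying (Q), provided that orbifolds are allowed. When the two quotients of [CR] exist, the construction recovers the closure of $X_\tau$ in $\overline X{}^{\,\mathrm{CR}}_\tau$ (§4.2).

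The stack $\overline{\mathcal X}_\tau$ depends on auxiliary choices. The next theorem shows that these choices account for all possible boundary divisors. For $X$ smooth and symplectic, write $\Omega$ for the top power of the symplectic form of $X_\tau$.

**Theorem B.** *In Theorem A, let $X$ be smooth and symplectic. Let $X'$ be a normal variety containing $X_\tau$ as a dense open subset, such that $(q,\nu)$ extends to a morphism $X'\to Y\times S_\tau$. Then $\Omega$ has at most simple poles on $X'$. Moreover, the choices in Theorem A can be made so that every polar prime divisor of $\Omega$ on $X'$ is the birational transform of a boundary divisor of $\overline X_\tau$.*

Finally, Theorem A is sharp in two respects.

**Theorem C.**

1. *Orbifold points are necessary. Let $G=\mathrm{PGL}_2$ and let $\tau$ be principal. There is a smooth affine symplectic Hamiltonian $G$-variety $X$, satisfying the hypotheses of [CR, Theorems 1.8 and 1.9], such that $X_\tau\to X/G$ does not extend to a proper morphism on any smooth Poisson variety containing $X_\tau$ as a dense open Poisson subvariety.*

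2. *The factor $S_\tau$ is necessary. Let $X$ be an irreducible smooth symplectic Hamiltonian $G$-variety with a good quotient $Y$ and a closed orbit with finite stabilizer. Then $X_\tau\to Y$ extends to a proper morphism on a log symplectic orbifold containing $X_\tau$ as a dense open Poisson substack if and only if $\tau$ is principal.*

### Method and credit

We restrict the Crooks–Röser reduction to the semistable locus of a generic line bundle pulled back from a compactification of $G$.

Cutting a Hamiltonian space by a group compactification appears in real symplectic geometry in the work of Paradan [P]; see also Martens–Thaddeus [MT]. Choosing a linearization away from finitely many walls is the standard idea of variation of GIT [DH]. The homotopy in Lemma 2.1 adapts Weinstein's proof that transverse Poisson structures are unique [W]. Log symplectic reduction by free actions is treated in [B1].

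## 2. Local Poisson geometry

### 2.1. Dirac brackets

Call an ideal $I$ of a Poisson algebra $A$ *transversal of rank $2r$* if it has generators $f_1,\dots,f_{2r}$ such that the matrix $(\{f_i,f_j\})$ is invertible modulo $I$. Let $(c^{ij})$ be an inverse modulo $I$.

The elements $a$ with $\{a,I\}\subset I$ form a Poisson subalgebra, and its intersection with $I$ is a Poisson ideal in it. This subalgebra surjects onto $A/I$, since any $a$ can be replaced by $a-\sum\{a,f_i\}c^{ij}f_j$. Hence $A/I$ inherits a Poisson bracket, the *Dirac bracket*:
$$\{\bar a,\bar b\}=\{a,b\}-\sum_{i,j}\{a,f_i\}c^{ij}\{f_j,b\}\pmod I .$$
The formula shows that it is compatible with étale localization and completion.

The slice $S_\tau$ is a Poisson transversal [GG, §3.1]. That is, for every $y\in S_\tau$ the form $\langle y,[\cdot,\cdot]\rangle$ is nondegenerate on $[\eta,\mathfrak g]=\mathfrak g_\eta^\perp$. So for any Poisson morphism $\nu$ to $\mathfrak g$, the functions $\langle\nu-\xi,b\rangle$, with $b$ in a basis of $[\eta,\mathfrak g]$, generate a transversal ideal. This defines the Poisson structure on the scheme $\nu^{-1}(S_\tau)$. For smooth $X$ it is the structure on $X_\tau$ used in [CR].

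**Lemma 2.1.** *Let $A_0$ be a complete local Noetherian Poisson algebra with residue field $\mathbb C$ whose bracket vanishes at the closed point. Let $I$ be a proper transversal ideal of rank $2r$ in $A=A_0\widehat\otimes W_R$. Then $r\le R$, and there is a Poisson isomorphism*
$$A/I\cong A_0\,\widehat\otimes\, W_{R-r}.$$
*For every Poisson ideal $K\subset A_0$, this isomorphism matches the ideals generated by $K$ on the two sides.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of $A$. The bracket has rank $2R$ at the closed point, so $r\le R$.

Let $f=(f_1,\dots,f_{2r})$ be generators of $I$ as above. Let $f'$ consist of the first $r$ Darboux pairs of $W_R$, and put $I'=(f')$. Then $A/I'=A_0\widehat\otimes W_{R-r}$. It suffices to find a Poisson automorphism of $A$ that preserves every Poisson ideal and sends $I'$ to $I$.

At the closed point, the determinant of the bracket matrix of $(1-s)f+sf'$ is a polynomial in $s\in\mathbb C$. It is nonzero at $s=0$ and $s=1$. Choose a smooth path $s(t)$, $0\le t\le1$, from $0$ to $1$ that avoids its zeros. We obtain tuples $f_t$ in $\mathfrak m$ whose bracket matrices have inverses $(c_t^{ij})$ over $A$. Put
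$$H_t=\sum_{i,j}\dot f_{t,i}\,c_t^{ij}f_{t,j}\in\mathfrak m^2,\qquad \delta_t=\{H_t,\cdot\}.$$
By the Leibniz rule,
$$\delta_t f_t=\dot f_t+u_tf_t$$
for a matrix $u_t$ over $A$ that depends smoothly on $t$ modulo each $\mathfrak m^n$.

Since $H_t\in\mathfrak m^2$, the derivation $\delta_t$ preserves each $\mathfrak m^n$. We may therefore solve the linear differential equation
$$\dot\phi_t=-\phi_t\circ\delta_t,\qquad\phi_0=\mathrm{id}$$
on each finite-dimensional algebra $A/\mathfrak m^n$ and pass to the limit. Each $\delta_t$ is a derivation of both the product and the bracket, and it preserves all Poisson ideals. Hence the $\phi_t$ are Poisson automorphisms that preserve all Poisson ideals.

Finally,
$$\frac{d}{dt}\phi_t(f_t)=-\phi_t(u_t)\,\phi_t(f_t).$$
This equation is linear, so $\phi_t(f_t)=U_tf$ for some $U_t\in \mathrm{GL}_{2r}(A)$. Thus $\phi_1(I')=I$. ∎

### 2.2. Reduction with finite stabilizers

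**Lemma 2.2.** *Let $M$ be a Hamiltonian $G$-variety with finite stabilizers and moment map $\mu$. Let $N=\mu^{-1}(0)$ be the scheme-theoretic fibre. Then $\mathcal N=[N/G]$ is a Poisson Deligne–Mumford stack.*

*Every point of $N$ lies on an étale chart $U\subset N$ of $\mathcal N$ that is cut out in an open subset of $M$ by a transversal ideal. The bracket on $U$ is the Dirac bracket. Restriction of invariant functions from invariant open subsets of $M$ to $\mathcal N$ preserves brackets.*

*Proof.* The stack is Deligne–Mumford because the stabilizers are finite. Let $\pi:N\to\mathcal N$ be the projection. The infinitesimal action gives a surjection $\Omega_M^1|_N\to\mathfrak g^*\otimes\mathcal O_N$; call its kernel $\mathcal K$.

The sheaf $\mathcal K$ is the orthogonal of $\langle d\mu^b:b\in\mathfrak g\rangle$ under the Poisson pairing. It contains each $d\mu^b$, because $\{\mu^b,\mu^c\}=\mu^{[b,c]}$ vanishes on $N$. Since $\pi$ is a $G$-torsor,
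$$\pi^*\Omega^1_{\mathcal N}=\mathcal K/\langle d\mu^b\rangle .$$
The Poisson pairing therefore descends to a skew pairing on $\Omega^1_{\mathcal N}$. Differentials of invariant functions lie in $\mathcal K$, which gives the last assertion.

Fix a point of $N$ and a basis $b_1,\dots,b_n$ of $\mathfrak g$. Choose local functions $g_1,\dots,g_n$ on $M$ that vanish at the point and for which $P=(\{\mu^{b_i},g_j\})$ is invertible there. In a neighbourhood where $P$ is invertible, put $U=\{\mu=0,\ g=0\}$. Along $U$, the bracket matrix of these equations is
$$\begin{pmatrix}0&P\\-P^{T}&*\end{pmatrix}.$$
It is invertible, so the ideal of $U$ is transversal.

The scheme $G\times U$ is cut out in an open subset of $G\times N$ by the $n$ equations $g_j(\gamma^{-1}w)=0$, where $(\gamma,w)\in G\times N$. Their Jacobian relative to $N$ is invertible. So the action map $G\times U\to N$ is étale, and hence so is $U\to\mathcal N$.

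The Dirac bracket is computed from lifts $a$ whose brackets with the $\mu^{b_i}$ and the $g_j$ vanish on $U$. For such a lift, $da|_U\in\mathcal K|_U$. Hence the descended pairing is the Dirac bracket on $U$. In particular it satisfies the Jacobi identity. ∎

## 3. Cuts

Let $G\times G$ act on $G$ by $(g_1,g_2)\cdot g=g_1gg_2^{-1}$, and write $G_L$ and $G_R$ for the two factors.

Call a smooth projective $G\times G$-equivariant compactification $\overline G$ of $G$ *admissible* if:

* the boundary $D=D_1\cup\dots\cup D_m$ is a simple normal crossing divisor;
* the vector fields from $\mathfrak g\oplus\mathfrak g$ generate $T_{\overline G}(-\log D)$.

Every connected reductive group has a smooth projective toroidal compactification [BK, §6.2], and such compactifications are admissible [BB, §2], [Br]. For $G$ adjoint one may take the wonderful compactification.

Fix an admissible $\overline G$. Give each $\mathcal O(D_i)$ the linearization for which its canonical section is invariant.

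**Lemma 3.1.** *The set of $a\in\mathbb Q_{>0}^m$ for which $\sum a_iD_i$ is ample is a nonempty open cone.*

*Proof.* Only nonemptiness needs proof. Since $\operatorname{Pic}G$ is finite, there is an ample divisor $E$ supported on $D$.

For large $n$, the space $H^0(\overline G,\mathcal O(nE-D))$ is a nonzero $G\times G$-submodule of $\mathbb C[G]$. It therefore contains all matrix coefficients of some irreducible representation, of dimension $e$ say. Their determinant $\delta$ is a unit on $G$ and lies in $H^0(\overline G,\mathcal O(e(nE-D)))$. So the ample divisor $enE+\operatorname{div}\delta$ is supported on $D$ and is at least $eD$. ∎

**Lemma 3.2.** *Let $H\subset G_L$ be a reductive subgroup, not necessarily connected, that fixes $\gamma\in\overline G$. Then $H$ acts faithfully on $\bigoplus_{i:\gamma\in D_i}\mathcal O(D_i)|_\gamma$. In particular $H$ is diagonalizable.*

*Proof.* The kernel $K$ of this action is reductive. Hence the fixed locus $\overline G^K$ is smooth at $\gamma$, with tangent space $(T_\gamma\overline G)^K$.

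For $\gamma\in D_i$, the line $\mathcal O(D_i)|_\gamma$ is the normal line to $D_i$. Taking $K$-invariants is exact, so $(T_\gamma\overline G)^K$ surjects onto this line. The component of $\overline G^K$ through $\gamma$ is therefore contained in no $D_i$, and so it meets $G$. Left translation on $G$ is free, so $K=1$. ∎

Let $q:X\to Y$ be an invariant morphism on a $G$-variety. Let $G_L$ act diagonally on $X\times\overline G$, and let $G_R$ act on the second factor only.

**Definition.** A *cut* is a $G\times G$-stable open subset $\Sigma\subset X\times\overline G$ such that:

* $\Sigma$ contains $X\times G$;
* $G_L$ has finite stabilizers on $\Sigma$;
* the stack $[\Sigma/G_L]$ is proper over $Y$, and in particular separated.

A cut is *projective* if the coarse space of $[\Sigma/G_L]$ is a scheme projective over $Y$.

**Pulling back cuts.** The preimage of a cut under a proper equivariant morphism $X'\to X$ is a cut, because the induced morphism of stacks is representable and proper. The same holds for a morphism $\overline G{}'\to\overline G$ of admissible compactifications.

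Projectivity is preserved if the morphism has a linearized relatively ample line bundle. Indeed, étale locally on its coarse space, $[\Sigma/G_L]$ is the quotient of an affine scheme by a finite group. So a power of the bundle descends to a relatively ample bundle on the coarse space of the preimage.

**Proposition 3.3.** *If $q$ satisfies (Q), then a cut exists for every admissible $\overline G$. In the projective case, a projective cut exists.*

*Proof.* By pulling back, we may assume that $X=Z$, so that $q$ is a good quotient.

*Choice of linearization.* Fix a maximal torus $T\subset G_L$. The variety $X$ is covered by finitely many $T$-stable affine open sets, each of which embeds in a $T$-module. Also $\overline G$ embeds in the projectivization of a $T$-module. Hence only finitely many nontrivial subtori $T'\subset T$ occur as identity components of $T$-stabilizers in $X\times\overline G$.

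For each such $T'$ and each connected component $F$ of $\overline G^{T'}$, let $\lambda_i^{T',F}$ be the character of $T'$ on the fibres of $\mathcal O(D_i)|_F$. By Lemma 3.2, these $m$ characters are not all trivial. So each of the finitely many equations
$$\sum_i a_i\lambda_i^{T',F}=0\tag{3.1}$$
defines a proper subspace of $\mathbb Q^m$.

By Lemma 3.1, we can choose $a\in\mathbb Z_{>0}^m$ outside all these subspaces such that $L=\mathcal O(\sum a_iD_i)$ is ample.

*The quotient.* For affine open $V\subset Y$, the variety $q^{-1}(V)\times\overline G$ is projective over the affine variety $q^{-1}(V)$. Its semistable locus is the set where some $G_L$-invariant section of a positive power of $L$ is nonzero.

Taking invariants commutes with localization on $V$. These loci therefore glue to an open set $\Sigma$, which has the good quotient
$$Q=\operatorname{Proj}_Y\bigoplus_{n\ge0}\bigl(q_*\mathcal O_X\otimes H^0(\overline G,L^n)\bigr)^{G_L}.$$
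The algebra is finitely generated and its degree zero part is $\mathcal O_Y$. Thus $Q$ is projective over $Y$.

The set $\Sigma$ is $G_R$-stable, since $G_R$ commutes with $G_L$. It contains $X\times G$, since the canonical section of $L$ is invariant.

*Stability.* Let $w=(x,\gamma)$ have closed $G_L$-orbit in $\Sigma$. The orbit is affine, so its stabilizer $H$ is reductive by Matsushima's criterion. By Lemma 3.2, $H^\circ$ is a torus. After translating $w$, we may assume that $H^\circ\subset T$. Then $H^\circ$ is the identity component of the $T$-stabilizer of $w$.

Some invariant section of a positive power of $L$ is nonzero at $w$. So $H^\circ$ acts trivially on $L|_\gamma$. If $H^\circ\ne1$, then $a$ satisfies one of the equations (3.1), contrary to its choice. Hence $H$ is finite.

Thus every closed orbit in $\Sigma$ has dimension $\dim G$. A nonclosed orbit would have a closed orbit of smaller dimension in its closure. So all orbits in $\Sigma$ are closed and have finite stabilizers; that is, every semistable point is properly stable.

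The action on the properly stable locus is proper [MFK, Corollary 2.5]. Therefore $[\Sigma/G_L]$ is a separated Deligne–Mumford stack with coarse space $Q$. It is proper over $Q$, and hence over $Y$. ∎

## 4. The compactification

### 4.1. Proof of Theorem A

Fix an admissible $\overline G$ and any cut $\Sigma$, chosen to be projective in the projective case. Put $n=\dim G$.

**The log cotangent bundle.** Let $C=T^*\overline G(\log D)$. A logarithmic vector field $v$ on $\overline G$ gives a fibrewise linear function $\sigma_v$ on $C$. The Poisson bracket of $C$ is
$$\{\sigma_v,\sigma_{v'}\}=\sigma_{[v,v']},\qquad\{\sigma_v,f\}=v(f),\qquad\{f,f'\}=0,$$
where $f,f'\in\mathcal O_{\overline G}$.

The action of $G\times G$ on $C$ is Hamiltonian. Its moment map $(\rho_L,\rho_R)$ is given by the functions $\sigma_v$ of the action vector fields. Over $g\in G$ we have
$$\rho_L=-\operatorname{Ad}_g\rho_R .$$
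By admissibility, the projection together with $(\rho_L,\rho_R)$ embeds $C$ as a closed subvariety of $\overline G\times\mathfrak g\times\mathfrak g$.

Suppose that $\gamma\in\overline G$ lies on exactly $k$ boundary components. Choose local coordinates $z_1,\dots,z_n$ at $\gamma$ such that these components are $z_1=0,\dots,z_k=0$. As fibre coordinates, take $\sigma_{z_i\partial_i}$ for $i\le k$ and $\sigma_{\partial_i}$ for $i>k$, translated by constants. At any point $c\in C$ above $\gamma$, this gives
$$\widehat{\mathcal O}_{C,c}\cong B^{\widehat\otimes k}\,\widehat\otimes\,W_{n-k}.\tag{4.1}$$

**Definition of the stack.** Let $M\subset X\times C$ be the preimage of $\Sigma$, with the product bracket. The group $G_L$ acts on $M$ with finite stabilizers and moment map $\mu=\nu+\rho_L$. Put
$$N=\mu^{-1}(0),\qquad\overline{\mathcal X}=[N/G_L].$$
By Lemma 2.2, $\overline{\mathcal X}$ is a Poisson Deligne–Mumford stack. The $G_L$-invariant map $\rho_R$ descends to a Poisson morphism $\bar\nu:\overline{\mathcal X}\to\mathfrak g$. Define
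$$\overline{\mathcal X}_\tau=\bar\nu^{-1}(S_\tau)=[N_\tau/G_L],\qquad N_\tau=N\cap\rho_R^{-1}(S_\tau),$$
with the Dirac bracket of §2.1 on étale charts. Let $\mathcal D_i$ be the closed substack defined by the preimage of $D_i$.

**The open part.** The part of $N$ above $G$ projects isomorphically onto $X\times G$. The map $(x,g)\mapsto g^{-1}x$ identifies its quotient by $G_L$ with $X$. On this part,
$$\rho_R=\operatorname{Ad}_{g^{-1}}\nu(x)=\nu(g^{-1}x),$$
so $\bar\nu$ extends $\nu$.

A local function $f$ on $X$ lifts to the invariant local function $\tilde f=f(g^{-1}x)$ on $X\times T^*G$. Functions on $G$ Poisson commute, and $G$ preserves the bracket of $X$. Hence $\{\tilde f_1,\tilde f_2\}=\widetilde{\{f_1,f_2\}}$.

So $X$ is an open Poisson substack of $\overline{\mathcal X}$. It follows that $X_\tau$ is an open Poisson substack of $\overline{\mathcal X}_\tau$, with complement $\bigcup\mathcal D_i$.

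**Proof of (2).** Take $(x,c)\in N_\tau$, with $c$ above $\gamma$ as in (4.1). Then
$$\widehat{\mathcal O}_{M,(x,c)}\cong A_0\,\widehat\otimes\,W_{d(x)+n-k},\qquad A_0=A_x\,\widehat\otimes\,B^{\widehat\otimes k}.$$
The bracket of $A_0$ vanishes at the closed point, and $(z_1),\dots,(z_k)$ are Poisson ideals.

By Lemma 2.2, the completed local ring of a chart of $\overline{\mathcal X}$ is the quotient of this ring by a transversal ideal. The completed local ring of the corresponding chart of $\overline{\mathcal X}_\tau$ is a further quotient by a transversal ideal. Two applications of Lemma 2.1 give (2).

Since $\widehat{\mathcal O}_{X,x}$ is reduced, so is $A_x$. Hence $\overline{\mathcal X}_\tau$ is reduced. Since $z_1\cdots z_k$ is not a zero divisor, $X_\tau$ is dense.

**Proof of (1).** On $N$ we have $\rho_L=-\nu$. So the projection to $\Sigma$ together with $\rho_R$ gives a closed embedding $N_\tau\hookrightarrow\Sigma\times S_\tau$. It is equivariant for the trivial action of $G_L$ on $S_\tau$.

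Thus $\overline{\mathcal X}_\tau$ is a closed substack of $[\Sigma/G_L]\times S_\tau$, and it is proper over $Y\times S_\tau$. In characteristic zero, closed substacks have closed coarse spaces. This gives the projectivity statement over $Y\times S_\tau$.

Let $Y'$ be the closure of the image of $(q,\chi\nu):X\to Y\times\mathfrak c$. The sheaf $\varphi_*\mathcal O_X$ is coherent on $Z$. Since $Z\to Y$ is a good quotient, $(q_*\mathcal O_X)^G$ is coherent on $Y$. The components of $\chi\nu$ are sections of this sheaf of algebras, so $Y'$ is finite over $Y$.

By density, $\overline{\mathcal X}_\tau\to Y\times S_\tau$ factors through $Y'\times_{\mathfrak c}S_\tau$. If $\tau$ is principal, this fibre product is $Y'$. The statements over $Y$ follow.

**Proof of (3).** The stabilizer of $(x,c)$ is a finite subgroup of $G_L$ that fixes both $x$ and $\gamma$. By Lemma 3.2 it embeds in $\mathbb G_m^k$. It is trivial if the stabilizer of $x$ is trivial.

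**Proof of (4).** If $X$ is smooth, then $A_x$ is a power series ring. So (2) gives smoothness and simple normal crossings.

In the local model, the Pfaffian is a unit times $\operatorname{Pf}(A_x)\,z_1\cdots z_k$. If $X$ is log symplectic, then $\operatorname{Pf}(A_x)$ defines a reduced normal crossing divisor in the variables of $A_x$. If $X$ is symplectic, then $A_x=\mathbb C$. This proves (4). ∎

### 4.2. Comparison with Crooks–Röser

Take $G$ adjoint, $\overline G$ wonderful and $X$ smooth. Up to the sign of $\rho_L$, our $N_\tau$ is a $G$-stable open subset of the zero fibre whose quotient defines $\overline X{}^{\,\mathrm{CR}}_\tau$.

Suppose that this quotient and $Y=X/G$ both exist. Then $\overline X_\tau$ is open in $\overline X{}^{\,\mathrm{CR}}_\tau$. It is also closed, being proper over $Y\times S_\tau$. So it is the closure of $X_\tau$.

Suppose instead that $X$ has a good quotient and finite stabilizers. Then $G$ acts properly on $X$, so $X\times\overline G$ is itself a cut. The substack $[\Sigma/G_L]$ of $[(X\times\overline G)/G_L]$ is open, dense and closed. Hence $\Sigma=X\times\overline G$.

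The proof of Proposition 3.3 then shows that both quotients of [CR] exist, and $\overline X_\tau=\overline X{}^{\,\mathrm{CR}}_\tau$. In particular, for $X=G\times S_\tau$ with $\tau$ principal, we recover Bălibanu's compactification.

### 4.3. Examples

**Commutator equations.** Let $G=\mathrm{PGL}_n$ with $n\ge2$, and let $X=T^*(\mathfrak{gl}_n^{\oplus r})$ with $r\ge1$. Then
$$X_\tau=\Bigl\{(P_i,Q_i)_{i=1}^r:\ \sum_i[P_i,Q_i]\in S_\tau\Bigr\}.$$
The geometric quotient $X/G$ does not exist. Nevertheless, for $\overline G$ wonderful, $\overline{\mathcal X}_\tau$ is a *smooth log symplectic variety*, projective over $X/\!/G\times S_\tau$.

To see this, recall that the $G_L$-stabilizer of a point of $\overline G$ is conjugate to the image of a group of block triangular matrices with scalar diagonal blocks [B1, §2.1]. That matrix group is the unit group of a subalgebra of $M_n(\mathbb C)$. The centralizer in $\mathrm{GL}_n$ of a tuple of matrices is also the unit group of a subalgebra.

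The intersection of two such groups is again the unit group of a subalgebra, and is therefore connected. So the stabilizers on $\Sigma$ are finite and connected, hence trivial.

**Proper moment maps.** Suppose that $X$ is affine and that $\mathbb C[X]^G$ is finite over $\mathbb C[\mathfrak g]^G$. Then $Y\times_{\mathfrak c}\mathfrak g\to\mathfrak g$ is finite. Taking $\tau=0$, we see that the moment map extends to a proper Poisson morphism $\overline{\mathcal X}\to\mathfrak g$.

An example is $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$ under $\mathrm{SL}_2^3$. Its invariants are generated by the hyperdeterminant, which is a multiple of the determinant of each component of $\nu$.

## 5. Boundary divisors

For a nonzero rational top form $\Omega$ and a divisorial valuation $v$, put
$$\ell(v)=\operatorname{ord}_v\Omega+1 .$$
Let $v'$ be an extension of $v$ to a finite field extension, with ramification index $e$. Then $v'$ is divisorial, and the Hurwitz formula gives
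$$\ell(v')=e\,\ell(v).\tag{5.1}$$
For reducible varieties we work on one component at a time.

**Lemma 5.1.** *Let $\mathcal V$ be an orbifold that is proper over a variety $Y_1$. Let $\mathcal E\subset\mathcal V$ be a normal crossing divisor, and let $\Omega$ generate $K_{\mathcal V}(\mathcal E)$. Fix an étale atlas on which $\mathcal E$ has simple normal crossings. Let $v$ be a divisorial valuation of $\mathcal V$ that has a centre on $Y_1$.*

*Then $\ell(v)\ge0$, and some extension $v'$ of $v$ has a centre on a chart $U$ of the atlas. For any such $v'$, if $\ell(v)=0$, then its centre is a component of an intersection of components of $\mathcal E|_U$.*

*Proof.* By the valuative criterion, after an extension of valuation rings, $\operatorname{Spec}\mathcal O_v\to Y_1$ lifts to $\mathcal V$, and then to a chart $U$. The function field of $U$ is finite over that of $\mathcal V$. This gives $v'$, and by (5.1) it suffices to study $\ell(v')$.

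Near a general point of the centre of $v'$, the form $\Omega$ is a unit times
$$d\log z_1\wedge\dots\wedge d\log z_k\wedge dz_{k+1}\wedge\dots\wedge dz_s,$$
where $z_1,\dots,z_k$ define the boundary components that contain the centre. Each factor is a logarithmic one-form at the generic point of the divisor of $v'$. Hence $\ell(v')\ge0$.

If the centre is smaller than $\{z_1=\dots=z_k=0\}$, we can choose $z_s$ to vanish on it. Then $dz_s=z_s\,d\log z_s$ and $v'(z_s)>0$, so $\ell(v')>0$. ∎

**Proof of Theorem B.** Start with any admissible $\overline G$ and cut $\Sigma$. By Theorem A(4), $\Omega$ generates the log canonical bundle of $\overline{\mathcal X}_\tau$.

The valuation $v$ of a prime divisor of $X'$ has a centre on $Y\times S_\tau$. So $\ell(v)\ge0$ by Lemma 5.1. This is the first assertion.

Suppose that $\Omega$ has a pole along $v$, so that $\ell(v)=0$. Use the charts $U\subset N_\tau$ from §4.1, and choose $v'$ as in Lemma 5.1. Its centre is a component of the preimage in $U$ of $D_J=\bigcap_{i\in J}D_i$, for some nonempty $J$. If $|J|=1$, then $v$ is the valuation of a boundary divisor of $\overline X_\tau$.

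If $|J|\ge2$, let $\overline G{}'$ be the blow-up of $\overline G$ along $D_J$. Its logarithmic tangent bundle is the pullback of that of $\overline G$. Hence $\overline G{}'$ is admissible, and its log cotangent bundle and moment map are obtained by pullback.

The preimage of $\Sigma$ is a cut, and it is projective if $\Sigma$ is. For these new choices,
$$N_\tau'=N_\tau\times_{\overline G}\overline G{}',$$
and $U'=U\times_{\overline G}\overline G{}'$ is an étale chart of the new stack.

By Theorem A(2), local equations of the $D_i$ with $i\in J$ are part of a coordinate system on $U$, as they are on $\overline G$. So $U'$ is the blow-up of $U$ along the preimage of $D_J$. Near the centre of $v'$, it is the blow-up of that centre.

The valuation $v'$ has a centre on $U'$, so we can repeat the argument. By Zariski's lemma [KM, Lemma 2.45], repeatedly blowing up the centre of a divisorial valuation makes the centre a divisor after finitely many steps. At that stage $|J|=1$.

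Later blow-ups do not remove divisors already obtained. We may therefore treat the finitely many polar divisors of $X'$ in turn. ∎

## 6. Sharpness

### 6.1. Proof of Theorem C(1)

Let $G=\mathrm{PGL}_2$, and let $\Gamma\subset G_L$ be the group of order two generated by $\operatorname{diag}(1,-1)$. Let its generator act on the symplectic plane $\mathbb C^2$ by $-1$. Put
$$X=(T^*G\times\mathbb C^2)/\Gamma,$$
with $G$ acting through $G_R$.

This is a smooth affine symplectic Hamiltonian $G$-variety with finite stabilizers. By §4.2, both quotients required in [CR] exist. Using $\rho_L$, we have
$$Y=X/G=(\mathfrak g\times\mathbb C^2)/\Gamma,\qquad X_\tau=(G\times S_\tau\times\mathbb C^2)/\Gamma .$$
These varieties are irreducible, of dimensions $5$ and $6$.

**A singular boundary divisor.** Here $\overline G=\mathbb P(M_2(\mathbb C))$ and
$$C=\{([P],y_L,y_R):y_LP+Py_R=0\}.$$
Indeed, this description is correct over $G$, and the equation defines a three-dimensional subspace of $\mathfrak g\oplus\mathfrak g$ for every $P\ne0$.

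The slice $C_\tau=\rho_R^{-1}(S_\tau)$ is log symplectic by (4.1) and Lemma 2.1. The variety $(C_\tau\times\mathbb C^2)/\Gamma$ contains $X_\tau$ as a dense open subset.

On the boundary of $C_\tau$, the matrix $P=u\otimes\psi$ has rank one. The equation then says that $y_Lu=cu$ and $\psi y_R=-c\psi$ for some scalar $c$. Given $y_L$ and its eigenline $\mathbb Cu$, there is a unique $y_R\in S_\tau$ with eigenvalue $-c$. Since $y_R$ is regular, $\psi$ is then unique up to scale.

So over the regular semisimple locus $\mathfrak g^{\mathrm{rs}}$, the boundary of $C_\tau$ is the irreducible étale double cover $\widetilde{\mathfrak g}^{\mathrm{rs}}\to\mathfrak g^{\mathrm{rs}}$ that parametrizes eigenlines. Put
$$Y^\circ=(\mathfrak g^{\mathrm{rs}}\times\mathbb C^2)/\Gamma,\qquad E=(\widetilde{\mathfrak g}^{\mathrm{rs}}\times\mathbb C^2)/\Gamma .$$
Then $E$ is normal, $\mathbb Q$-factorial, and finite and surjective over $Y^\circ$.

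The fixed points of $\Gamma$ in $\widetilde{\mathfrak g}^{\mathrm{rs}}\times\mathbb C^2$ are those with $y_L$ diagonal and $\mathbb C^2$-coordinate zero. At such a point the generator has tangent eigenvalues $(1,-1,-1,-1,-1)$. So $E$ is singular, and its singularities are locally
$$\mathbb C\times(\mathbb C^4/\pm1).$$

These singularities have embedding dimension $1+10=11$. They are terminal, because blowing up the singular locus gives a resolution with discrepancy $1$.

The form $\Omega$ has a simple pole along $E$. Its residue $\theta$ is a nowhere vanishing top form on the smooth locus of $E$.

**The contradiction.** Suppose that $X'$ is a smooth Poisson variety, proper over $Y$, that contains $X_\tau$ as a dense open Poisson subvariety. Restrict everything to $Y^\circ$. The Pfaffian of $X'$ is regular, so $\operatorname{div}_{X'}\Omega\le0$.

The generic fibre of $X'\to Y^\circ$ is a regular proper curve over $\mathbb C(Y)$. The valuation $\operatorname{ord}_E$ is trivial on $\mathbb C(Y)$, so it corresponds to a closed point of this curve. Hence it is the valuation of a prime divisor $E'\subset X'$.

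Let $\widetilde E\to E'$ be the normalization, and let $\Delta\ge0$ be its conductor divisor. Since $\Omega$ has no zeros and has a simple pole along $E'$, adjunction gives
$$\operatorname{div}_{\widetilde E}\theta\le-\Delta .$$

The variety $E$ is the normalization of $Y^\circ$ in $\mathbb C(E)=\mathbb C(E')$. So there is a proper birational morphism $\widetilde E\to E$. Since $E$ is terminal, $\operatorname{div}_{\widetilde E}\theta$ is effective, and it has positive coefficient along every exceptional divisor.

Comparing the two statements, we find that $\Delta=0$ and that $\widetilde E\to E$ has no exceptional divisor.

As $\Delta=0$, the hypersurface $E'$ is regular in codimension one. It is therefore normal, and $\widetilde E=E'$. The exceptional locus of a birational morphism to a normal $\mathbb Q$-factorial variety has pure codimension one [De, 1.40]. Hence $E'\cong E$.

But $E'$ lies in a smooth sixfold, while $E$ has a point of embedding dimension $11$. This is a contradiction. ∎

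### 6.2. Proof of Theorem C(2)

If $\tau$ is principal, apply Theorem A. Assume from now on that $\tau$ is not principal, so that
$$b=\dim S_\tau-\operatorname{rk}G>0 .$$

Call a regular top form on a smooth variety *logarithmic* if it has at most a simple pole along every divisorial valuation. Equivalently, by the local computation in Lemma 5.1, it has at most simple poles on one smooth compactification with normal crossing boundary. By (5.1), finite étale pullbacks of logarithmic forms are logarithmic.

**Step 1: reduction to a slice in an adjoint orbit.** Suppose that a log symplectic orbifold $\mathcal V\supset X_\tau$ as in the statement exists.

The stable locus of $X$ is nonempty and open. The map $\nu$ is a submersion there, because $X$ is symplectic and the stabilizers are finite. Hence a general fibre of $X\to Y$ is an orbit $Gx$ with finite stabilizer, for which $s=\nu(x)$ is regular semisimple.

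By generic smoothness, a general fibre of $\mathcal V\to Y$ is a proper orbifold with normal crossing boundary and trivial log canonical bundle. By Lemma 5.1, its open subset $F=X_\tau\cap Gx$ carries a nowhere vanishing logarithmic top form. So does the finite étale cover
$$\widetilde F=\{g\in G:\operatorname{Ad}_gs\in S_\tau\}\longrightarrow F,\qquad g\mapsto gx .$$

Let $G_s$ be the centralizer of $s$, which is a maximal torus. The variety $\widetilde F$ is a Zariski locally trivial $G_s$-torsor over
$$O=S_\tau\cap\operatorname{Ad}_G s .$$
The variety $O$ is smooth of dimension $b$. It is nonempty, because $\chi|_{S_\tau}$ is surjective.

Over an open set $O^\circ$ where the torsor is trivial, apply the Künneth formula to a product compactification of $O^\circ\times G_s$. It shows that our form is $\beta\wedge\omega_{G_s}$, where $\omega_{G_s}$ is a fixed invariant volume form and $\beta$ is logarithmic on $O^\circ$. Since $\beta$ has top degree, it does not depend on the trivialization.

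Thus $O$ carries a nonzero logarithmic top form $\beta$.

**Step 2: no such form exists.** Consider the action $t\cdot y=t^2\operatorname{Ad}(t^{-h})y$ of $\mathbb G_m$ on $S_\tau$. Let $m_j+1$ be the dimensions of the irreducible summands of $\mathfrak g$ under $\tau$.

There are linear coordinates $y_j$ on $S_\tau$, centred at $\xi$, of weights $m_j+2>0$. These weights sum to $\dim\mathfrak g+\dim S_\tau$. The basic invariants $\chi_i$, of degrees $d_i$, have weights $2d_i$. These sum to $\dim\mathfrak g+\operatorname{rk}G$. So the relative volume form
$$\vartheta=\frac{\bigwedge_j dy_j}{\bigwedge_i d\chi_i}$$
of $\chi|_{S_\tau}$ has weight $b$.

Give a new coordinate $z$ weight $1$, and put
$$\widehat O=\{(y,z)\in S_\tau\times\mathbb A^1:\ \chi_i(y)=z^{2d_i}\chi_i(s)\text{ for all }i\}.$$
The map $(y,z)\mapsto(z^{-1}\cdot y,z)$ identifies the open subset $z\ne0$ with $O\times\mathbb G_m$.

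The adjoint quotient is flat with reduced fibres [Ko]. The action map $G\times S_\tau\to\mathfrak g$ is smooth, so the same holds for $\chi|_{S_\tau}$.

Hence $\widehat O$ is a complete intersection, flat over $\mathbb A^1$, with reduced fibre at $0$ and smooth fibres elsewhere. It is therefore smooth over $\mathbb A^1$ outside a subset of codimension at least two. In particular it is normal, and $\vartheta\wedge dz$ generates its canonical bundle outside that subset.

The form $\beta\wedge dz/z$ on $O\times\mathbb G_m$ is logarithmic, so it has at most simple poles along $z=0$. Consequently
$$\beta\wedge\frac{dz}{z}=f\,\vartheta\wedge\frac{dz}{z}$$
for a regular function $f$ on $\widehat O$.

The left side has weight $0$, so $f$ has weight $-b<0$. But $\mathbb C[\widehat O]$ is generated by elements of positive weight. Thus $f=0$, which contradicts Step 1. ∎
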